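\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcounter{step}
\newcommand{\step}[1]{\refstepcounter{step}\par\medskip\noindent\emph{Step~\thestep. #1}\par\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\hk}{\hat k}
\newcommand{\hp}{\hat p}
\newcommand{\hq}{\hat q}

\title[Packing balanced trees]{An asymptotic proof of Hollingsworth's\\ tree packing conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hollingsworth conjectured in 2013 that any trees $T_1,\dots,T_n$, where $T_k$ has $k$ vertices in each colour class, pack into $K_{n,n}$. It was known that the first $n/\sqrt2$ of these trees pack. We show that the first $(1-o(1))n$ do, with no restriction on their degrees.

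More generally, we determine asymptotically for which $k_1\ge\dots\ge k_n$ all families of balanced trees with these class sizes pack into $K_{n,n}$. Double stars force $k_1+\dots+k_j\le n+(n-1)+\dots+(n-j+1)$ for all $j$, and we prove that these inequalities guarantee a packing into $K_{(1+o(1))n,(1+o(1))n}$. In particular, for $0<\gamma<1/2$, the number of arbitrary trees with classes of size at most $(1-\gamma)n$ that can always be packed into $K_{n,n}$ is $(2\gamma+o(1))n$. The previous lower bound, due to Fernandes, Naia, Santos and Stein, was $n^{1/2-o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

A family of graphs \emph{packs} into a graph $G$ if $G$ contains pairwise edge-disjoint copies of its members. Much of the work on packing large graphs has been driven by two problems on trees. In 1963, Ringel conjectured that $2n+1$ copies of any tree with $n$ edges pack into $K_{2n+1}$. In 1976, Gy\'arf\'as (see~\cite{GL}) conjectured that any trees of orders $1,\dots,n$ pack into $K_n$.

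Ringel's conjecture was proved for large $n$ by Montgomery, Pokrovskiy and Sudakov~\cite{MPS} and by Keevash and Staden~\cite{KS}. For the conjecture of Gy\'arf\'as, B\"ottcher, Hladk\'y, Piguet and Taraz~\cite{BHPT} obtained an asymptotic version for trees of bounded degree. The exact statement for large $n$ was proved for such trees by Joos, Kim, K\"uhn and Osthus~\cite{JKKO}, and for maximum degree $cn/\log n$ by Allen, B\"ottcher, Clemens, Hladk\'y, Piguet and Taraz~\cite{ABCHPT}. Without a degree condition, Janzer and Montgomery~\cite{JM} packed a linear number of the largest trees.

Vertices of linear degree are a serious obstacle when many different trees are to be packed. One such vertex consumes a constant fraction of the edges at its image, so the trees cannot be spread evenly over the host graph. In this paper we overcome this obstacle for balanced trees in complete bipartite graphs.

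\subsection{Hollingsworth's conjecture}

A tree is \emph{balanced} if its two colour classes have the same size. With $k$ vertices in each class it has $2k-1$ edges, and $1+3+\dots+(2n-1)=n^2$. This suggests the following bipartite form of the conjecture of Gy\'arf\'as.

\begin{conjecture}[Hollingsworth~\cite{Hol}]\label{conj}
Any trees $T_1,\dots,T_n$, where $T_k$ has $k$ vertices in each colour class, pack into $K_{n,n}$.
\end{conjecture}

Hollingsworth's argument, which builds on work of Yuster~\cite{Yus}, packs $T_1,\dots,T_s$ for $s\le n/\sqrt2$ (see~\cite{FNSS}). These trees cover half of the edges. At the other end of the sequence, Fernandes, Naia, Santos and Stein~\cite{FNSS} packed the $n^{1/2-o(1)}$ largest trees into $K_{(1+o(1))n,(1+o(1))n}$. They also observed that for trees of bounded degree, an asymptotic version of the conjecture follows from the blow-up lemma of Kim, K\"uhn, Osthus and Tyomkyn~\cite{KKOT}. We prove the asymptotic version for all trees.

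\begin{theorem}\label{thm:hol}
For all $\eps>0$ there exists $n_0$ such that the following holds for all $n\ge n_0$ and $s\le(1-\eps)n$. Any trees $T_1,\dots,T_s$, where $T_k$ has $k$ vertices in each colour class, pack into $K_{n,n}$.
\end{theorem}

We do not prove Conjecture~\ref{conj} in its exact form, which remains open.

\subsection{Main result}

Theorem~\ref{thm:hol} is the extremal case of a result on arbitrary sizes. We call a sequence of integers $k_1\ge\dots\ge k_n\ge0$ \emph{$n$-admissible} if
\begin{equation}\label{eq:adm}
k_1+\dots+k_j\le n+(n-1)+\dots+(n-j+1)\qquad\text{for all }j\le n.
\end{equation}
This condition is necessary if all balanced trees with class sizes $k_1,\dots,k_n$ are to pack into $K_{n,n}$. Indeed, consider double stars, that is, trees with two adjacent vertices that meet all edges. In a packing of $j$ double stars, there are $j$ vertices on each side of $K_{n,n}$ that together meet all used edges. Hence $\sum_{i\le j}(2k_i-1)\le n^2-(n-j)^2$ whenever $k_j\geq1$, which is~\eqref{eq:adm}. Our main result says that asymptotically there is no other obstruction.

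\begin{theorem}\label{thm:main}
For all $\eps>0$ there exists $n_0$ such that the following holds for all $n\ge n_0$. Suppose $k_1,\dots,k_n$ is $n$-admissible and, for each $i\le n$, $F_i$ is a forest with bipartition $(X_i,Y_i)$ such that $|X_i|,|Y_i|\le k_i$. Suppose $G$ is a complete bipartite graph with sides $A$ and $B$ of size at least $(1+\eps)n$. Then $F_1,\dots,F_n$ pack into $G$ with every $X_i$ mapped into $A$ and every $Y_i$ mapped into $B$.
\end{theorem}

\subsection{Applications}

Fernandes, Naia, Santos and Stein~\cite{FNSS} showed that for large $n$, any $n^{1/2-\gamma}$ trees with at most $(1-\gamma)n$ vertices in each class pack into $K_{n,n}$. We find the correct number of trees asymptotically.

\begin{theorem}\label{thm:equal}
Fix $0<\gamma<1/2$. The largest $t$ such that any $t$ trees with at most $(1-\gamma)n$ vertices in each colour class pack into $K_{n,n}$ is $(2\gamma+o(1))n$.
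\end{theorem}

Hobbs, Bourgeois and Kasiraj~\cite{HBK} conjectured in 1987 that any trees of orders $1,\dots,n$ pack into $K_{\lceil n/2\rceil,n-1}$, and Yuster~\cite{Yus} packed the smallest $0.79n$ of them. We obtain an asymptotic version of this conjecture for nearly balanced trees. Our method does not give it for all trees.

\begin{theorem}\label{thm:hbk}
For all $0<\eps\le1/2$ and all large $n$, any trees of orders $1,\dots,n$, each with colour classes that differ in size by at most $\eps n$, pack into $K_{N,2N}$, where $N=\lceil(1/2+\eps)n\rceil$.
\end{theorem}

\section{Proof sketch}

We delete $O(n^{2/5})$ vertices, called \emph{hubs}, from each forest so that the remaining \emph{pieces} have at most $n^{3/5}$ vertices. The edges of a forest are then of three kinds: edges of stars centred in $A$, edges of stars centred in $B$, and edges inside pieces. The proportions vary from forest to forest. The first task is to share out the edges of $G$ accordingly, in a fractional sense.

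For this, view $G$ as a square array and cut it into two triangles. If we remove from a triangle its longest row, its longest column or its longest diagonal, then we are left with the next smaller triangle, whichever of the three we chose. Rows serve stars centred in $A$, columns serve stars centred in $B$, and diagonals serve pieces. So the sizes $n,n-1,\dots$ remain available regardless of the shapes of the earlier forests. Each forest takes all of its share from one triangle. This ensures that its stars end where its pieces lie, as they must, since the pieces hang from the stars. Moreover, no row or column is used as a star twice. This allows us to average rows, and columns, to accommodate stars of any size (Section~\ref{sec:frac}). Peeling a triangular array is an old device in this area; Zaks and Liu~\cite{ZL} used it to pack stars and paths.

The second task is to round the fractional solution. A hypergraph matching theorem cannot do this directly, since a vertex of linear degree creates large codegrees. We therefore divide $G$ into blocks, reserve random blocks for the stars, and embed the stars by K\"onig's edge-colouring theorem. After embedding a few more vertices, only subtrees of bounded size remain. We embed almost all of them at once using a pseudorandom hypergraph matching~\cite{EGJ}, and the rest greedily (Section~\ref{sec:ext}).

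The plan of cutting trees into small parts, packing most parts by a nibble and finishing with reserved vertices goes back to~\cite{BHPT}. Our auxiliary hypergraph has one copy of $V(G)$ for each forest and one vertex for each edge of $G$. This encoding, and the use of weight functions to keep the leftover sparse, follow Ehard and Joos~\cite{EJ}.

\section{Preliminaries}

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$ and $x_+=\max\{x,0\}$. A statement holds for $a\ll b$ if it holds whenever $a$ is sufficiently small in terms of $b$; hierarchies are read from right to left. Every forest has a fixed bipartition $(X,Y)$, and different forests are vertex-disjoint. A \emph{packing} of forests into a complete bipartite graph with sides $A,B$ is a map $\phi$ that sends each $X$ into $A$ and each $Y$ into $B$, is injective on each forest, and sends distinct edges to distinct edges. For a matrix $D$, we write $D(x,*)$ and $D(*,y)$ for its row and column sums and $|D|$ for the sum of all entries.

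\subsection{Probabilistic tools}
We use the following standard Chernoff-type bound. Its first part follows from Freedman's inequality~\cite{Fre}.

\begin{lemma}\label{lem:chernoff}
Suppose $\xi_1,\dots,\xi_s$ are random variables with values in $[0,b]$, and the expectation of $\xi_j$, conditional on any outcome of $\xi_1,\dots,\xi_{j-1}$, is at most $\mu_j$. Let $\mu=\sum_j\mu_j$ and $t>0$. Then
\[
\mathbb P\Big[\sum_j\xi_j\ge\mu+t\Big]\le\exp\Big(-\frac{t^2}{2b(\mu+t)}\Big).
\]
If the $\xi_j$ are independent with means $\mu_j$, then the same bound holds for $\mathbb P[\sum_j\xi_j\le\mu-t]$.
\end{lemma}

\subsection{Pseudorandom hypergraph matchings}
The \emph{codegree} of two vertices of a hypergraph is the number of edges containing both. For a function $\omega$ on the edges and an edge set $E$, let $\omega(E)=\sum_{e\in E}\omega(e)$.

\begin{theorem}[Ehard, Glock and Joos~\cite{EGJ}]\label{thm:egj}
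Let $\beta\in(0,1)$, $r\ge2$ and $\eta=\beta/(50r^2)$, and let $\Delta$ be sufficiently large. Let $\cH$ be an $r$-uniform hypergraph with degrees at most $\Delta$, codegrees at most $\Delta^{1-\beta}$ and at most $\exp(\Delta^{\eta^2})$ edges. Let $\mathcal W$ be a set of at most $\exp(\Delta^{\eta^2})$ non-negative functions on $E(\cH)$. Then $\cH$ has a matching $\cM$ such that $\omega(\cM)=(1\pm\Delta^{-\eta})\omega(E(\cH))/\Delta$ for all $\omega\in\mathcal W$ with $\omega(E(\cH))\ge\Delta^{1+\beta}\max_e\omega(e)$.
\end{theorem}

\subsection{Cutting forests}

\begin{lemma}\label{lem:cut}\leavevmode
\begin{enumerate}[label=\rm(\roman*)]
\item For every forest $F$ and $t\ge1$, there is a set $W$ of at most $|V(F)|/t$ vertices such that every component of $F-W$ has at most $t$ vertices.
\item For every tree $T$ and non-empty $W\subseteq V(T)$, there is $W^+\supseteq W$ with $|W^+\setminus W|\le5(|W|-1)$ such that every component of $T-W^+$ sends at most two edges to $W^+$. If it sends two, then their ends in the component are distinct and non-adjacent.
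\end{enumerate}
\end{lemma}

\begin{proof}
For (i), root the components. Repeatedly choose a lowest vertex whose subtree has more than $t$ vertices, add this vertex to $W$ and delete the subtree.

For (ii), we may assume $|W|\ge2$. Let $T'$ be the smallest subtree containing $W$. Add to $W$ the at most $|W|-2$ vertices of degree at least $3$ in $T'$. The resulting set divides $T'$ into at most $2|W|-3$ paths. Add also the interior vertices of those paths that have at most two interior vertices, and call the result $W^+$. A component of $T-W^+$ either avoids $T'$ and sends one edge to $W^+$, or contains the interior of exactly one longer path and sends only the two end edges of this path to $W^+$.
\end{proof}

\section{Fractional packings}\label{sec:frac}

In the next lemma both sides of the host graph consist of $L$ classes, and there are $L$ groups of forests. Group $g$ has its hubs in the $g$th class on each side. It places proportions $a_g$ and $b_g$ of its two colour classes as neighbours of hubs, and $D_g$ describes the location of its pieces. The three terms in~\eqref{eq:load} are the loads that the three kinds of edges put on a pair of classes.

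\begin{lemma}\label{lem:frac}
Let $a_g,b_g\in[0,1)$ be rational and let $\kappa_g\ge0$, for $g\in[L]$. Suppose that for all $j\in[L]$, any $j$ of the numbers $\kappa_g$ have sum at most $\sum_{t\le j}(L-1-t)_+$. Then there are non-negative $L\times L$ matrices $D_1,\dots,D_L$ with row and column sums at most $1$ such that $|D_g|\ge\kappa_g$ for all $g$ and
\begin{equation}\label{eq:load}
a_xD_x(*,y)+b_yD_y(x,*)+\sum_{g\in[L]}(2-a_g-b_g)D_g(x,y)\le1\qquad\text{for all }x,y\in[L].
\end{equation}
\end{lemma}

\begin{proof}
By the standard description of weak majorization (see~\cite{MOA}), $(\kappa_g)$ is coordinatewise at most a convex combination of rearrangements of $((L-1-t)_+)_{t\in[L]}$. All requirements are linear in the matrices, so it suffices to treat one such rearrangement. The statement is invariant under relabelling $[L]$, so we may assume $\kappa_g=(L-1-g)_+$.

Choose an integer $w\geq1$ such that all $\alpha_g=a_gw$ and $\beta_g=b_gw$ are integers. Put $\tau_g=2w-\alpha_g-\beta_g\ge1$ and $N=Lw$. In the array $[N]^2$, consider the triangles
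\[
\nabla(p,q,d)=\{(i,j):\ i\le p,\ j\ge q,\ i-j\ge d\}.
\]
Such a triangle has $(p-q-d+1)_+$ entries in row $p$, in column $q$, and on the diagonal $i-j=d$. Removing these entries yields $\nabla(p-1,q,d)$, $\nabla(p,q+1,d)$ and $\nabla(p,q,d+1)$, respectively.

Start with $\nabla(N,1,1)$. For $g=1,3,5,\dots$ in turn, remove $\alpha_g$ rows, then $\beta_g$ columns, and then $\tau_g$ diagonals, and give the removed entries to $g$. Do the same for $g=2,4,\dots$ in a second copy of $\nabla(N,1,1)$, and place this copy above the main diagonal by the map $(i,j)\mapsto(N+1-i,N+1-j)$. No entry is given away twice. When a diagonal of $g$ is removed, at most $w(g+1)-1$ removals have taken place in its triangle, so it has at least $w(L-1-g)$ entries.

The rows removed for odd $g$ are $N,N-1,\dots$, and those removed for even $g$ are $1,2,\dots$. As $\sum_g\alpha_g\le N$, they are all distinct. Since $\alpha_g\le w$, we can partition the rows into $L$ classes of size $w$ such that class $g$ contains the $\alpha_g$ rows removed for $g$. Partition the columns in the same way.

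Let $\tau_gwD_g(x,y)$ be the number of entries of the diagonals of $g$ in row class $x$ and column class $y$. A diagonal meets each row and column at most once. Thus $D_g$ has row and column sums at most $1$, and $|D_g|\ge\kappa_g$.

It remains to count the $w^2$ entries in row class $x$ and column class $y$. The diagonals of $g$ occupy $w^2(2-a_g-b_g)D_g(x,y)$ of them. The diagonals of $x$ meet at least $wD_x(*,y)$ columns of class $y$. The rows of $x$ were removed earlier from the same triangle, so each of them has an entry given to $x$ in each of these columns. This accounts for at least $\alpha_xwD_x(*,y)=w^2a_xD_x(*,y)$ further entries. In the same way, the columns of $y$ occupy at least $w^2b_yD_y(x,*)$ entries. This proves~\eqref{eq:load}.
\end{proof}

\section{Extending partial packings}\label{sec:ext}

Suppose that each forest $F$ in some collection has a distinguished vertex set $Z_F$. We call the components of $F-Z_F$ \emph{fragments}, and the edges between a fragment and $Z_F$ its \emph{attachments}. Given a packing $\phi$ of the forests $F[Z_F]$, an \emph{extension} to a fragment $Q$ is a map $\phi_Q$ on $V(Q)$ such that $\phi\cup\phi_Q$ is still a packing. It \emph{uses} the images of the vertices, edges and attachments of $Q$.

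\begin{lemma}\label{lem:ext}
Let $1/n\ll\gamma,1/K$. Let $G$ be a complete bipartite graph with at most $2n$ vertices on each side, and let $\cF$ be a collection of at most $2n$ forests, each with at most $2n$ vertices. Let $\phi$ be a packing of $(F[Z_F])_{F\in\cF}$ into $G$, and for each fragment $Q$ let $\phi_Q$ be a random extension to $Q$. Suppose the following.
\begin{enumerate}[label=\rm(E\arabic*)]
\item\label{E1} Each fragment has at most $K$ vertices and at most two attachments, and no vertex of a fragment lies in two attachments.
\item\label{E2} Each vertex of $Z_F$ lies in at most $n^{3/5}$ attachments. For each $u\in V(G)$, the vertices of $\phi^{-1}(u)$ lie in at most $Kn$ attachments in total.
\item\label{E3} For every $s$, any $s$ given vertices of a fragment $Q$ have given images under $\phi_Q$ with probability at most $(K/n)^s$.
\item\label{E4} For each $F\in\cF$ and $v\in V(G)$, the expected number of fragments of $F$ that use $v$ is at most $1-\gamma$. For each $e\in E(G)$, the expected number of fragments that use $e$ is at most $1-\gamma$.
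\end{enumerate}
Then $\phi$ extends to a packing of $\cF$ into the complete bipartite graph obtained from $G$ by adding $\lceil\gamma n\rceil$ vertices to each side.
\end{lemma}

\begin{proof}
Implicit constants may depend on $K$. Let $\Delta=\lceil n^{1/3}\rceil$. For each fragment $Q$, say of $F$, take $\Delta$ independent samples of $\phi_Q$. Each sample defines an edge of a hypergraph $\cH$. This edge consists of $Q$, the pairs $(F,v)$ for the vertices $v$ used by the sample, the edges of $G$ used by the sample, and private dummy vertices that bring its size to $2K+3$. A matching in $\cH$ extends $\phi$ simultaneously to all fragments that it covers.

Each fragment has degree exactly $\Delta$ in $\cH$. By~\ref{E4} and Lemma~\ref{lem:chernoff}, with high probability all other degrees are at most $\Delta$. Next we bound the expected codegrees, divided by $\Delta$, using~\ref{E3}. Dummy vertices can be ignored.
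\begin{itemize}
\item For a fragment and any other vertex, the bound is $O(1/n)$.
\item For $(F,v)$ and $(F,v')$, it is $2n\cdot O(n^{-2})$. Pairs from different forests have codegree $0$.
\item Consider $(F,v)$ and $e\in E(G)$. Samples in which two vertices of the fragment are mapped into $e\cup\{v\}$ contribute $2n\cdot O(n^{-2})$. Otherwise $e=uv$ is the image of an attachment at the unique vertex of $Z_F$ mapped to $u$. By~\ref{E2}, this contributes $O(n^{3/5}/n)$.
\item Consider distinct $e,e'\in E(G)$. Suppose one of them is the image of an attachment. By~\ref{E2}, only $O(n)$ fragments are possible, and by~\ref{E1}, two vertices of the fragment are mapped into $e\cup e'$. This contributes $O(1/n)$. Otherwise three vertices of the fragment are mapped into $e\cup e'$, which contributes $4n^2\cdot O(n^{-3})$.
\end{itemize}
So every expected codegree is $O(\Delta n^{-2/5})=o(1)$, and with high probability all codegrees are at most $\Delta^{1/2}$. Fix such an $\cH$.

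For each $F\in\cF$, consider the family of fragments of $F$. For each $u\in V(G)$, consider the family of fragments with a neighbour in $\phi^{-1}(u)$. Each of these families $\cQ$ has size $O(n)$. Apply Theorem~\ref{thm:egj} with $\beta=1/2$ and, for each $\cQ$, the indicator function of the $\Delta|\cQ|$ edges that contain a member of $\cQ$. We obtain a matching that misses at most $\max\{\Delta^{1/2},\Delta^{-\eta}|\cQ|\}=o(n)$ members of each $\cQ$. Extend $\phi$ according to this matching.

We embed the remaining fragments into the new vertices, one vertex at a time. By~\ref{E1}, we can order the vertices so that each has at most two neighbours embedded before it. All edges used now have a new end, and each old vertex will be incident with only $o(n)$ of them. Define the \emph{load} of a new vertex as the sum of the degrees of the vertices mapped to it. These degrees are at most $K+1$, so the total load is always $o(n^2)$. We only choose new vertices of current load at most $\gamma n/10$. This excludes $o(n)$ vertices and keeps all loads below $\gamma n/5$. Injectivity on the current forest excludes a further $o(n)$ vertices. Finally, each embedded neighbour excludes at most $\gamma n/5$ vertices through used edges. Hence a suitable image always exists.
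\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\eps\le1/10$. Put $\rho=\eps/10$ and choose constants
\[
1/n\ll1/K\ll1/M\ll\xi\ll1/L\ll\delta\ll\rho,
\]
where $K,M,L$ and $r:=1/\delta$ are integers. Let $R=\lceil n^{1/2}\rceil$, let $m$ be the least multiple of $R$ with $LMm\ge(1+5\rho)n$, and put $\ell=Mm$. Then $L\ell\le(1+6\rho)n$. Until the last step we work in a complete bipartite subgraph of $G$ with $L\ell$ vertices on each side, whose sides we again call $A$ and $B$.

In Steps~\ref{s:prep} and~\ref{s:frac} we group the forests and find a fractional packing. In Step~\ref{s:hubs} we embed the hubs. In Steps~\ref{s:blocks} and~\ref{s:assign} we assign all other vertices to parts of $G$, and in Steps~\ref{s:ports} and~\ref{s:finish} we embed them.

\step{Preparing the forests}\label{s:prep}

Consider one forest $F$, with bipartition $(X,Y)$ and size bound $k\le n$. Apply Lemma~\ref{lem:cut}(i) with $t=n^{3/5}$, and then Lemma~\ref{lem:cut}(ii) to each component that meets the resulting set. We obtain a set $H_F$ of at most $12n^{2/5}$ \emph{hubs}. The components of $F-H_F$ are the \emph{pieces}, and the vertices of pieces that are adjacent to a hub are the \emph{ports}. A piece has at most $n^{3/5}$ vertices and at most two ports. No two ports are adjacent, and each port is adjacent to exactly one hub. In particular, every non-hub has degree at most $n^{3/5}$. As $F$ is a forest, at most $|H_F|$ pieces have two ports.

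Next apply Lemma~\ref{lem:cut}(i) to $F-H_F$ with $t=K$, obtaining a set $W$ of size at most $2n/K$. In each piece, apply Lemma~\ref{lem:cut}(ii) to the set of its ports and its vertices in $W$, if this set is non-empty. Let $Z_F$ consist of the resulting sets and the hubs, and let $S_F$ be the set of vertices in $Z_F$ that are neither hubs nor ports. Then~\ref{E1} holds, no hub lies in an attachment, and
\begin{equation}\label{eq:S}
|S_F|\le|W|+5(|W|+|H_F|)\le13n/K.
\end{equation}

Let $p$ and $q$ be the numbers of ports in $Y$ and in $X$, respectively, and define
\[
\hk=\delta n\big(\lceil k/(\delta n)\rceil+7\big),\qquad \hp=\delta n\big(\lceil p/(\delta n)\rceil+4\big),\qquad \hq=\delta n\big(\lceil q/(\delta n)\rceil+4\big).
\]
Then $\hk\le k+8\delta n$. The set $Y$ contains at most $\hk-\hp$ non-ports, the set $X$ contains at most $\hk-\hq$ non-ports, and the pieces have at most $2k-p-q\le2\hk-\hp-\hq$ edges in total.

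Order the hubs in $X$ by decreasing number of adjacent ports. Call the first $r$ of them \emph{heavy} and the others \emph{light}. A light hub is adjacent to at most $\delta n$ ports. For $t\in[r]$, let $c_t$ be the number of ports adjacent to the $t$th hub, rounded up to a multiple of $\delta^2n$, with $c_t=0$ if there is no such hub. Define heavy and light hubs in $Y$, and numbers $c'_t$, in the same way. The \emph{type} of $F$ is $(\hk,\hp,\hq,c_1,\dots,c_r,c_1',\dots,c_r')$.

The number of types is bounded in terms of $\delta$. Since $1/L\ll\delta$, we can add at most $\delta n$ duplicates of our forests so that the number of forests of each type is divisible by $\ell$. After also adding empty forests with $k=0$, we have a collection $\cF$ of $L\ell$ forests, divided into $L$ \emph{groups} of $\ell$ forests of equal type. It suffices to pack $\cF$. We write $\hk_g,\hp_g,\hq_g$ for the parameters of group $g$, and put $a_g=\hp_g/\hk_g$ and $b_g=\hq_g/\hk_g$. These are rational numbers in $[2\delta,1-\delta]$.

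\step{A fractional packing}\label{s:frac}

\begin{claim}
There are $L\times L$ matrices $D_1,\dots,D_L$ with entries at least $\rho/(4L)$ and with row and column sums at most $1$ that satisfy~\eqref{eq:load} and
\begin{equation}\label{eq:total}
|D_g|\ge(1+\rho)\hk_g/\ell\qquad\text{for all }g\in[L].
\end{equation}
\end{claim}

\begin{proof}[Proof of claim]
By~\eqref{eq:adm}, the size bounds of any $J$ forests in $\cF$ have sum at most $\sum_{i\le J}((1+\delta)n+1-i)_+$. Taking $J=j\ell$, we see that any $j$ of the numbers $\hk_g$ have sum at most
\[
\sum_{t\le j}\big((1+\delta)n-(t-1)\ell\big)_++8\delta nj.
\]
Let $\Sigma_j=\sum_{t\le j}(L-1-t)_+$. As $(1+\delta)n\le(1-4\rho)(L-2)\ell$, the first sum is at most $(1-4\rho)\ell\Sigma_j$. Moreover, $\Sigma_j\ge j\Sigma_L/L\ge jL/3$ and $n\le L\ell$, so $8\delta nj\le24\delta\ell\Sigma_j$. Hence Lemma~\ref{lem:frac} applies with $\kappa_g=(1+3\rho)\hk_g/\ell$. The matrices with all entries equal to $1/(4L)$ also satisfy~\eqref{eq:load}. We take the convex combination of the two solutions with weights $1-\rho$ and $\rho$.
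\end{proof}

Let $I=[L]\times[M]$. We call the first coordinate $\bar x$ of $x\in I$ its \emph{class}. Partition $A$ and $B$ into \emph{cells} $(A_x)_{x\in I}$ and $(B_x)_{x\in I}$ of size $m$. Partition $\cF$ into sets $(\cF_x)_{x\in I}$ of size $m$ such that $\cF_x$ is contained in group $\bar x$. Finally, divide each $\cF_x$ into \emph{teams} of $R$ forests, and give each team its own $R$ vertices in $A_x$ and its own $R$ vertices in $B_x$.

\step{Embedding the hubs}\label{s:hubs}

\begin{claim}\label{cl:hubs}
For each team, say in group $g$, the forests $F[H_F]$ can be packed into the $K_{R,R}$ on the vertices of the team so that the hubs on any one vertex of $A$ are adjacent to at most $\hp_g$ ports in total, and those on any one vertex of $B$ to at most $\hq_g$ ports.
\end{claim}

\begin{proof}[Proof of claim]
Index the forests of the team, and its vertices on each side, by $\mathbb Z_R$. For forest $j$ and $t\in[r]$, map the $t$th heavy hub in $X$ to $j+t$ and the $t$th heavy hub in $Y$ to $j+rt$. The pair $(j+t,j+rt')$ determines $t,t'$ and $j$, so edges between heavy hubs receive distinct images. The heavy hubs on a vertex of $A$ are adjacent to at most $c=\sum_tc_t$ ports. In each forest, the light hubs in $X$ are adjacent to at most $p-(c-\delta n)\le\lambda$ ports, where $\lambda:=\hp_g-c-3\delta n\le2n$.

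We embed the light hubs one at a time, in an order in which each has at most one earlier light neighbour, and thus at most $r+1$ embedded neighbours. For a vertex $u$ of the team, let $d(u)$ be the sum of the degrees in $F[H_F]$ of the hubs mapped to $u$ so far. We maintain $d(u)\le2n^{9/20}$, which holds initially.

Suppose the next hub lies in $X$; the other case is symmetric. By averaging, at least $\delta R/3$ of the team's vertices in $A$ carry light hubs adjacent to at most $\lambda+\delta n$ ports in total. At most $12Rn^{2/5}/n^{9/20}=o(R)$ of these have $d(u)>n^{9/20}$. At most $12n^{2/5}=o(R)$ are used by the current forest. At most $2(r+1)n^{9/20}=o(R)$ are joined by a used edge to the image of an embedded neighbour. We choose any other one. This preserves the bound on $d(u)$. In the end, the hubs on each vertex of $A$ are adjacent to at most $c+\lambda+2\delta n\le\hp_g$ ports.
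\end{proof}

Fix these embeddings. They only use edges between $A_x$ and $B_x$ for $x\in I$.

\step{Reserving blocks for the stars}\label{s:blocks}

For $g,h\in[L]$, define
\[
\pi^A_g(h,1)=b_gD_g(h,*),\qquad\pi^B_g(h,1)=a_gD_g(*,h),\qquad f(g,h)=1-\pi_g^B(h,1)-\pi_h^A(g,1),
\]
and put $\pi^A_g(h,0)=1-\pi^A_g(h,1)$ and $\pi^B_g(h,0)=1-\pi^B_g(h,1)$. By~\eqref{eq:load},
\begin{equation}\label{eq:f}
f(h,h')\ge\sum_{g}(2-a_g-b_g)D_g(h,h').
\end{equation}
All values of $\pi^A$, $\pi^B$ and $f$ are at least $\zeta:=\delta\rho/2$.

Independently for all ordered pairs $(x,y)$ of distinct elements of $I$, colour $(x,y)$ \emph{red} with probability $\pi^B_{\bar x}(\bar y,1)$, \emph{blue} with probability $\pi^A_{\bar y}(\bar x,1)$, and \emph{white} with the remaining probability $f(\bar x,\bar y)$. The edges between $A_x$ and $B_y$ will be used for stars of $\cF_x$ if $(x,y)$ is red, for stars of $\cF_y$ if it is blue, and for pieces if it is white.

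Let $z\in I$. For $y\ne z$, the \emph{$z$-status} of $B_y$ is $1$ if $(z,y)$ is red, and $0$ otherwise. For $x\ne z$, the $z$-status of $A_x$ is $1$ if $(x,z)$ is blue, and $0$ otherwise. The cells $A_z$ and $B_z$ have no $z$-status. The \emph{status} of a non-hub is $1$ if it is a port, and $0$ otherwise. Let $e_z^{\sigma\sigma'}$ be the number of edges in pieces of forests in $\cF_z$ whose end in $X$ has status $\sigma$ and whose end in $Y$ has status $\sigma'$. Then $e_z^{11}=0$ and
\begin{equation}\label{eq:ez}
\sum_{\sigma,\sigma'}e_z^{\sigma\sigma'}\le m\,\hk_{\bar z}(2-a_{\bar z}-b_{\bar z}).
\end{equation}

We fix a colouring with the following properties, for all $x,y,z\in I$, $g,h\in[L]$ and $\sigma,\sigma'\in\{0,1\}$.
\begin{enumerate}[label=\rm(C\arabic*)]
\item\label{C1} There are $(1\pm\xi)M\pi^B_{\bar z}(h,\sigma)$ cells $B_{y'}$ of class $h$ with $z$-status $\sigma$. If $x\ne z$, then $(x,y')$ is white for $(1\pm\xi)M\pi^B_{\bar z}(h,\sigma)f(\bar x,h)$ of them. The same holds with the two sides exchanged.
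\item\label{C2} Let $x\neq y$. The sum of $e_{z'}^{\sigma\sigma'}$ over those $z'$ of class $g$ for which $A_x$ has $z'$-status $\sigma$ and $B_y$ has $z'$-status $\sigma'$ is at most
\[
\pi_g^A(\bar x,\sigma)\,\pi^B_g(\bar y,\sigma')\sum_{\bar z'=g}e_{z'}^{\sigma\sigma'}+\xi Mmn.
\]
\end{enumerate}
Each quantity here is a sum of between $M-2$ and $M$ independent terms, and the terms in~\ref{C2} are at most $2mn$. By Lemma~\ref{lem:chernoff}, each condition fails with probability exponentially small in $M$. The number of conditions is polynomial in $M$, so such a colouring exists.

\step{Assigning vertices to cells}\label{s:assign}

\begin{claim}\label{cl:assign}
The non-hubs can be assigned to cells on their respective sides so that the following hold.
\begin{enumerate}[label=\rm(A\arabic*)]
\item\label{A1} A vertex of status $\sigma$ in a forest of $\cF_z$ is assigned to a cell of $z$-status $\sigma$. Each forest has at most $(1-\rho/2)m$ vertices assigned to each cell.
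\item\label{A2} For each $u\in A\cup B$, at most $(1-\rho/2)m$ ports adjacent to hubs on $u$ are assigned to each cell.
\item\label{A3} Each edge of a piece is assigned to a white pair, and each white pair receives at most $(1-\rho/2)m^2$ edges.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of claim]
We treat all pieces independently. For a piece of a forest in $\cF_z$, with $g=\bar z$, we make the following choices.
\begin{itemize}
\item Choose $(h,h')\in[L]^2$ with probability $D_g(h,h')/|D_g|$.
\item Choose $(x,y)$ uniformly among the white pairs with $\bar x=h$ and $\bar y=h'$ for which $A_x$ and $B_y$ have $z$-status $0$.
\item Choose $B_{y'}$ uniformly among the cells of class $h'$ and $z$-status $1$ with $(x,y')$ white. Choose $A_{x'}$ uniformly among the cells of class $h$ and $z$-status $1$ with $(x',y)$ white.
\end{itemize}
Assign the non-ports of the piece to $A_x$ and $B_y$, and its ports to $A_{x'}$ and $B_{y'}$. As no two ports are adjacent, the first parts of~\ref{A1} and~\ref{A3} hold.

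Below, $O(\xi)$ hides absolute constants. Condition on $(h,h')$. By~\ref{C1}, each possible value of $x$ has probability $(1+O(\xi))/(M\pi^A_g(h,0))$, and similarly for $y$. Hence, again by~\ref{C1}, an edge with statuses $(\sigma,\sigma')$ is assigned to each white pair with these classes and $z$-statuses with probability
\begin{equation}\label{eq:edgeprob}
\frac{1+O(\xi)}{M^2\,\pi^A_g(h,\sigma)\,\pi^B_g(h',\sigma')\,f(h,h')}.
\end{equation}
Summing this for the pair $(x,y')$ over $x$ shows that each possible value of $y'$ has probability $(1+O(\xi))/(M\pi_g^B(h',1))$. The same applies to $x'$.

Without the conditioning, a vertex of status $\sigma$ in $Y$ is therefore assigned to a given cell of class $h'$ with probability at most
\[
\frac{(1+O(\xi))D_g(*,h')}{|D_g|\,M\,\pi_g^B(h',\sigma)}.
\]
The ratio $D_g(*,h')/\pi^B_g(h',\sigma)$ equals $1/a_g$ if $\sigma=1$, and is at most $1/(1-a_g)$ if $\sigma=0$. By~\eqref{eq:total}, the probability is thus at most
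\[
\frac{(1+O(\xi))m}{(1+\rho)\hp_g}\quad\text{for a port}\qquad\text{and}\qquad\frac{(1+O(\xi))m}{(1+\rho)(\hk_g-\hp_g)}\quad\text{for a non-port.}
\]
The symmetric bounds hold in $X$. By Step~\ref{s:prep} and Claim~\ref{cl:hubs}, each count in~\ref{A1} and~\ref{A2} has expectation at most $(1+O(\xi))m/(1+\rho)$.

Now fix a white pair with classes $(h,h')$. By~\eqref{eq:edgeprob}, \ref{C2} and~\eqref{eq:ez}, the expected number of edges assigned to it is at most
\[
(1+O(\xi))\sum_{g\in[L]}\frac{D_g(h,h')}{|D_g|\,M^2f(h,h')}\Big(Mm\,\hk_g(2-a_g-b_g)+\frac{3\xi Mmn}{\zeta^2}\Big).
\]
By~\eqref{eq:total}, \eqref{eq:f}, $\ell=Mm$ and $n\le LMm$, this is at most
\[
(1+O(\xi))\Big(\frac1{1+\rho}+\frac{3\xi L^2}{\zeta^3}\Big)m^2\le(1-2\rho/3)m^2.
\]
A single piece contributes at most $n^{3/5}$ to any of our counts. The claim follows from Lemma~\ref{lem:chernoff} and a union bound.
\end{proof}

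Fix such an assignment. From now on, every vertex of a set $Z_F$ that we embed is mapped into its assigned cell.

\step{Embedding the sets $Z_F$}\label{s:ports}

We begin with the ports. Consider a team in $\cF_z$ and a cell $B_y$ with $(z,y)$ red. Form a bipartite multigraph between the $R$ forests of the team and its $R$ vertices in $A_z$. For each port of these forests that is assigned to $B_y$, it has an edge joining the forest of the port to the image of the adjacent hub. By~\ref{A1}, \ref{A2} and K\"onig's theorem, this multigraph splits into at most $(1-\rho/2)m$ matchings.

Give each port a weight equal to its degree. Every weight is at most $n^{3/5}$, and the total is at most $2Rn$. We can therefore split the matchings further so that each has weight at most $n^{7/10}$, creating at most $4Rn/n^{7/10}=o(m)$ additional matchings. Choose a uniformly random injection from the set of matchings into $B_y$, and map all ports in a matching to its image.

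Do this independently for all teams and red pairs, and symmetrically for blue pairs. Since we use matchings, the map is injective on each forest, and the edges between hubs and ports have distinct images. These images lie in red and blue pairs.

Next we embed the vertices of the sets $S_F$ one at a time. We use an order in which each has at most one earlier neighbour in $S_F$, and thus at most three embedded neighbours. Each is mapped to a uniformly random vertex of its cell, among those that are not yet used by its forest and are joined by unused edges to the images of its embedded neighbours.

To analyse this, we define functions on the vertices $v\in Z_F\setminus H_F$, $F\in\cF$. Let $\omega_*(v)$ be the number of neighbours of $v$ in $Z_F\setminus H_F$. For each cell $V$, let $\omega_V(v)$ be the number of neighbours of $v$ outside $Z_F$ that are assigned to $V$. For any such function $\omega$, write $\omega[V']$ for the total weight assigned to a cell $V'$, and $\omega[u]$ for the total weight mapped so far to a vertex $u$. We stop the process if $\omega_*[u]>\xi m/20$ for some $u$.

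\begin{claim}\label{cl:even}
With high probability the process does not stop early, and at its end
\begin{equation}\label{eq:even}
\omega[u]\le(1+\xi)\,\omega[V']/m+n^{9/10}
\end{equation}
for each of these functions $\omega$, each cell $V'$ and each $u\in V'$.
\end{claim}

\begin{proof}[Proof of claim]
The number of used edges in white pairs at $u$ is at most $\omega_*[u]$. By~\ref{A1}, the cell of a vertex of $S_F$ contains no hubs or ports of $F$. As long as the process runs, each vertex of $S_F$ therefore has at least $m-13n/K-3\xi m/20\ge m/(1+\xi)$ possible images.

Each port assigned to $V'$ is mapped to $u$ with probability $1/m$. The teams contribute independently to $\omega[u]$, each at most $n^{7/10}$. Each later vertex assigned to $V'$ contributes at most $n^{3/5}$, and is mapped to $u$ with conditional probability at most $(1+\xi)/m$. Since $\omega[V']\le8n^2$, Lemma~\ref{lem:chernoff} shows that with high probability~\eqref{eq:even} holds for all $\omega$ and $u$ when the process ends or stops.

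By~\eqref{eq:S}, each $F[Z_F\setminus H_F]$ has at most $3|S_F|\le39n/K$ edges, so $\omega_*[V']\le156n^2/K$. As $1/K\ll\xi,1/L,1/M$, inequality~\eqref{eq:even} gives $\omega_*[u]\le\xi m/20$. So the process has not stopped early.
\end{proof}

Fix such an outcome. We now have a packing $\phi$ of the forests $F[Z_F]$. At each vertex, it uses at most $\xi m/20$ edges in white pairs.

\step{Completion}\label{s:finish}

We verify the assumptions of Lemma~\ref{lem:ext} with $\gamma=\rho/4$. We already have~\ref{E1}. Property~\ref{E2} follows from the degree bound for non-hubs and from summing~\eqref{eq:even} over all $\omega_V$.

Let $Q$ be a fragment of $F$. Order its vertices so that each has at most one earlier neighbour in $Q$. Map each in turn to a uniformly random vertex of its cell, subject to two conditions. The image must differ from $\phi(Z_F)$ and from the earlier images in $Q$. It must also be joined, by edges not used by $\phi$, to the images of the at most two neighbours embedded so far. By~\ref{A1} and~\ref{A3}, at most $13n/K+K+\xi m/10$ vertices are excluded, so at least $m/(1+\xi)$ remain. This defines a random extension $\phi_Q$ in which any $s$ vertices have given images with probability at most $((1+\xi)/m)^s$. Hence~\ref{E3} holds. By~\ref{A1}, so does the first part of~\ref{E4}.

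Fragments only use edges in white pairs. Let $u\in A_x$ and $v\in B_y$, where $(x,y)$ is white. Among the edges assigned to $(x,y)$, suppose $e_0$ lie inside fragments. Let $e_1=\omega_{B_y}[A_x]$ and $e_2=\omega_{A_x}[B_y]$ be the numbers of attachments among them whose embedded end lies in $A_x$ and in $B_y$, respectively. By~\eqref{eq:even} and~\ref{A3}, the expected number of fragments that use $uv$ is at most
\[
\frac{(1+\xi)^2e_0}{m^2}+\frac{1+\xi}{m}\big(\omega_{B_y}[u]+\omega_{A_x}[v]\big)\le(1+\xi)^2\,\frac{e_0+e_1+e_2}{m^2}+o(1)\le1-\rho/4.
\]
This establishes~\ref{E4}. By Lemma~\ref{lem:ext}, $\cF$ packs into a complete bipartite graph with $L\ell+\lceil\rho n/4\rceil\le(1+\eps)n$ vertices on each side.
\end{proof}

\section{Applications}

\begin{proof}[Proof of Theorem~\ref{thm:hol}]
We may assume $\eps<1$ and $s=\lfloor(1-\eps)n\rfloor$. The sequence $s,s-1,\dots,1$ is $s$-admissible and $(1+\eps)s\le n$, so Theorem~\ref{thm:main} applies.
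\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
Let $k=\lfloor(1-\gamma)n\rfloor$. For $t\le N$, the sequence of $t$ terms equal to $k$ followed by $N-t$ zeros is $N$-admissible if and only if $t\le2(N-k)+1$. Since $\gamma<1/2$, we have $2(n-k)+2\le n$ for large $n$. Thus $2(n-k)+2$ double stars with $k$ vertices in each class do not pack into $K_{n,n}$.

Conversely, fix a small $\eps>0$ and let $N=\lfloor n/(1+\eps)\rfloor$. By Theorem~\ref{thm:main}, any $2(N-k)+1\ge(2\gamma-3\eps)n$ trees with at most $k$ vertices in each class pack into $K_{n,n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hbk}]
Let $n'=\lceil(1+\eps)n/2\rceil$ and divide the trees into two families according to the parity of their order. In each family, the $j$th largest tree has order at most $n-2(j-1)$, and hence at most $n'+1-j$ vertices in each class. As $(1+\eps/2)n'\le N$ for large $n$, Theorem~\ref{thm:main} packs each family into $K_{N,N}$. Two edge-disjoint copies of $K_{N,N}$ make up $K_{N,2N}$.
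\end{proof}

\end{document}
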